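# Knutson and F-pure binomial edge ideals: a classification in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a (generalized) binomial edge ideal is a Knutson ideal for some polynomial and some term order if and only if its graph is weakly closed. We also classify the F-pure (generalized) binomial edge ideals in every positive characteristic. In odd characteristic they are exactly the ideals of graphs with no *sliding asteroidal triple*. This condition does not depend on the odd prime and can be tested in polynomial time.

## 1. Introduction

Fix $m\ge 2$ and a field $K$. Let $G$ be a finite simple graph with vertex set $V$, and let $X=(x_{iv})_{1\le i\le m,\,v\in V}$ be a generic matrix with columns $X_v$. For $C\subseteq V$, let $D_C$ be the ideal generated by the $2$-minors of the columns in $C$. Write $D_{ab}=D_{\{a,b\}}$ and put
$$J_G=\sum_{ab\in E(G)}D_{ab}\subseteq K[X].$$
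For $m=2$ this is the binomial edge ideal of [HHHKR, Oh]. For general $m$ it is Rauh's generalized binomial edge ideal [Ra].

The graph $G$ is *weakly closed* if $V$ has a linear order such that, whenever $a<b<c$ and $ac$ is an edge, $ab$ or $bc$ is an edge. Equivalently, $G$ is the incomparability graph of a poset [Ma].

Suppose $f\in K[X]$ has a squarefree initial monomial for some term order. Let $\mathcal C_f$ be the smallest family of ideals that contains $(f)$ and is closed under sums, intersections, and colons by arbitrary ideals. Its members are called *Knutson ideals* [Kn, CV]. We include $(0)$ in $\mathcal C_f$, which matters only for edgeless graphs.

### Known results

* Matsuda [Ma] proved that $K[X]/J_G$ is F-pure in positive characteristic if $m=2$ and $G$ is weakly closed.
* Seccia [Se] considered one particular polynomial $f_w$ for each ordering $w$ of $V$, namely the product of the minors along the diagonals of $X$. For $m=2$ she proved that $G$ is weakly closed if and only if $J_G\in\mathcal C_{f_w}$ for some $w$. For $m>2$ she proved the "only if" direction.
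* LaClair and McCullough [LM] settled two conjectures of Matsuda, both for $m=2$. In characteristic $2$, F-purity is equivalent to $G$ being weakly closed. In every positive characteristic, an asteroidal triple prevents F-purity. In odd characteristic these results decide the chordal case but leave a gap in general. For example, the $5$-cycle is not weakly closed, yet it gives an F-pure ring for $p=3,5,7$ [Ma].

### New results

The first theorem removes the restrictions on $f$, on the term order and on $m$ from Seccia's theorem.

**Theorem A.** *For every field $K$ and every $m\geq 2$, the following are equivalent.*

1. *$G$ is weakly closed.*
2. *$J_G\in\mathcal C_{f_w}$ for some ordering $w$ of $V$.*
3. *$J_G\in\mathcal C_f$ for some $f\in K[X]$ whose initial monomial is squarefree for some term order.*

An *independent tuple* is a tuple of distinct, pairwise nonadjacent vertices. A *slide* replaces one entry by one of its neighbours, provided the result is again an independent tuple. This is a labelled form of token sliding [HD]. Slides generate an equivalence relation, whose classes we call *sliding classes*.

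A position of an independent triple is *exposed* if the other two entries are joined by a path that avoids the entry in that position and all of its neighbours. An asteroidal triple is thus a triple with all three positions exposed.

**Definition.** A *sliding asteroidal triple* is a sliding class of independent triples in which each of the three positions is exposed in at least one member. The member may depend on the position.

**Theorem B.** *Let $\operatorname{char}K=p>0$ and $m\ge2$.*

*(a) If $p=2$, then $K[X]/J_G$ is F-pure if and only if $G$ is weakly closed.*

*(b) If $p$ is odd, then $K[X]/J_G$ is F-pure if and only if $G$ has no sliding asteroidal triple.*

Theorem B(b) and the implication (3)⇒(1) of Theorem A are new already for $m=2$. Theorem B(a) is new for $m>2$. For $m=2$ it is the theorem of [LM], and our proof of it needs no list of forbidden subgraphs. We also describe the graphs in (b) structurally (Theorem 6.4). Consequences and examples are in Section 7.

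All the obstructions come from one fact: the restriction of a suitably graded splitting to an independent tuple of columns is invariant under slides. For the converse in (b) we use linear combinations of the polynomials $f_w^{p-1}$.

## 2. Splittings and their restrictions

For $T\subseteq V$, let $\mathfrak m_T$ be the ideal generated by the variables in the columns $T$. Let $P_T=\sum_C D_C$, where $C$ runs over the connected components of the induced subgraph $G[T]$. By [HHHKR, Ra], over any field,
$$J_G=\bigcap_{T\subseteq V}(\mathfrak m_{V\setminus T}+P_T),\tag{1}$$
and the ideals on the right are prime. Only $P_V$ contains no variable, so it is a minimal prime of $J_G$. In the same way, $P_T$ is a minimal prime of $J_{G[T]}$.

In a polynomial ring over a field of characteristic $p$, call $g$ *compatible* with an ideal $I$ if $gI\subseteq I^{[p]}$. Since Frobenius is flat, the ideals compatible with a fixed $g$ are closed under sums, intersections and colons by arbitrary ideals. They are therefore closed under taking minimal primes. In particular, $f^{p-1}$ is compatible with every member of $\mathcal C_f$.

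Fedder's criterion [Fe] says that $K[X]/J_G$ is F-pure if and only if some $g\notin\mathfrak m_V^{[p]}$ is compatible with $J_G$. This condition is unaffected by field extension. **We therefore work over $\mathbb F_p$ unless another field is named.**

Let $S_T=\mathbb F_p[x_{iv}:v\in T]$. Setting the columns outside $U$ to zero shows that
$$J_G\cap S_U=J_{G[U]},\qquad P_T\cap S_U=\sum_C D_{C\cap U}\quad(U\subseteq T),\tag{2}$$
where $C$ runs over the components of $G[T]$.

Put $\omega_T=\prod_{v\in T}\prod_i x_{iv}^{p-1}$. Let $\operatorname{Tr}:S_T\to S_T$ be the linear map that sends $\omega_Tu^p$ to $u$ for each monomial $u$, and sends all other monomials to $0$. For $g\in S_T$ put $\phi_g(h)=\operatorname{Tr}(gh)$. We use the following standard facts [Fe].

* We have $\phi_g(u^ph)=u\phi_g(h)$, and $\phi_g$ determines $g$.
* The polynomial $g$ is compatible with $I$ if and only if $\phi_g(I)\subseteq I$.
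* If $\phi_g(1)=1$, then every ideal compatible with $g$ is radical, because $\phi_g(h^p)=h$.

Let $W_T\subseteq S_T$ be the space of polynomials that are homogeneous of degree $m(p-1)$ in each column of $T$. For $g\in W_T$ and $U\subseteq T$, view $g$ as a polynomial with coefficients in $S_U$, and let $g_U\in W_U$ be the coefficient of $\omega_{T\setminus U}$.

A monomial of degree $m(p-1)$ in column $v$ whose exponents are all congruent to $p-1$ modulo $p$ must equal $\omega_{\{v\}}$. Hence
$$\phi_g|_{S_U}=\phi_{g_U}.\tag{3}$$
In particular $\phi_g(1)=g_\emptyset$. Moreover, if $g$ is compatible with $I$, then $g_U$ is compatible with $I\cap S_U$.

A *$G$-splitting* is an element $g\in W_V$ that is compatible with $J_G$ and has $g_\emptyset=1$.

**Lemma 2.1.**

*(a) $K[X]/J_G$ is F-pure if and only if a $G$-splitting exists.*

*(b) An element $g\in W_V$ is compatible with $J_G$ if and only if $g_T$ is compatible with $P_T$ for every $T\subseteq V$.*

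*Proof.* (a) A $G$-splitting is not in $\mathfrak m_V^{[p]}$, so Fedder's criterion applies. Conversely, a compatible $g\notin\mathfrak m_V^{[p]}$ has a monomial dividing $\omega_V$. Multiply $g$ by a term so that $\omega_V$ has coefficient $1$, and take the component in $W_V$. This component is compatible because $J_G$ is homogeneous in each column.

(b) If $g$ is compatible with $J_G$, then $g_T$ is compatible with $J_{G[T]}$ by (2) and (3). It is then compatible with the minimal prime $P_T$.

For the converse, the column degrees give $g\equiv\omega_{V\setminus T}\,g_T \pmod{\mathfrak m_{V\setminus T}^{[p]}}$. So if $g_T$ is compatible with $P_T$, then $g$ is compatible with $\mathfrak m_{V\setminus T}+P_T$. Now apply (1). ∎

## 3. Obstructions

**Lemma 3.1 (sliding invariance).** *Let $g$ be a $G$-splitting, and let $(a_1,\dots,a_r)$ and $(b_1,\dots,b_r)$ lie in the same sliding class. Then renaming column $a_i$ as $b_i$ for all $i$ carries $g_{\{a_1,\dots,a_r\}}$ to $g_{\{b_1,\dots,b_r\}}$.*

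*Proof.* It suffices to treat a single slide, from $a$ to $a'$. Let $B$ be the set of the other entries, and let $U=B\cup\{a,a'\}$. The only edge of $G[U]$ is $aa'$, so $J_G\cap S_U=D_{aa'}$.

Let $h\in S_{B\cup\{a\}}$ be a monomial of degree $d$ in column $a$, and let $h'$ be obtained from it by renaming $a$ as $a'$. By (3), it suffices to show that the same renaming carries $\phi_g(h)$ to $\phi_g(h')$.

If $p\nmid d$, both vanish for degree reasons. Suppose $p\mid d$. We have $x_{1a'}^dh-x_{1a}^dh'\in D_{aa'}$, and applying $\phi_g$ gives
$$x_{1a'}^{d/p}\phi_g(h)-x_{1a}^{d/p}\phi_g(h')\in D_{aa'}.$$
Here $\phi_g(h)\in S_{B\cup\{a\}}$ and $\phi_g(h')\in S_{B\cup\{a'\}}$. Substitute $X_{a'}$ for $X_a$, which kills $D_{aa'}$, and cancel $x_{1a'}^{d/p}$. ∎

**Proposition 3.2.** *If $G$ has a sliding asteroidal triple, then no $G$-splitting exists, for any $p$.*

*Proof.* Let $g$ be a $G$-splitting. Suppose $b$ is exposed in an independent triple $(a,b,c)$, by a path with vertex set $C$. Then $P_{C\cup\{b\}}=D_C$. By Lemma 2.1(b), (2) and (3), the polynomial $g_{\{a,b,c\}}$ is compatible with $D_{ac}$.

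Now let $(a,b,c)$ be any member of a sliding asteroidal triple. By Lemma 3.1, $g_{\{a,b,c\}}$ is compatible with all three of $D_{ab},D_{ac},D_{bc}$. Hence
$$I=(D_{ab}\cap D_{ac})+D_{bc}$$
is radical. We show that this is false.

Write $\delta_{ab}=x_{1a}x_{2b}-x_{1b}x_{2a}$ and $u=x_{1c}\delta_{ab}$. The identity
$$x_{1a}\delta_{bc}-x_{1b}\delta_{ac}+x_{1c}\delta_{ab}=0$$
gives $u^2\equiv x_{1b}x_{1c}\delta_{ab}\delta_{ac}\pmod{D_{bc}}$. So $u^2\in I$.

A trilinear form $\theta(X_a,X_b,X_c)$ in $D_{ab}\cap D_{ac}$ vanishes when $X_a=X_b$ and when $X_a=X_c$. Therefore $\theta(x,y,y)=-\theta(y,x,y)=0$. All the ideals involved are multigraded, so every trilinear form in $I$ vanishes when $X_b=X_c$. The trilinear form $u$ does not, so $u\notin I$. ∎

Sliding classes of pairs in $G$ are exactly the implication classes of the complement $\overline G$. The classical characterization of comparability graphs (Ghouila-Houri, Gilmore–Hoffman, Gallai; see [Go, Chapter 5]) therefore reads:

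> $G$ is weakly closed if and only if no independent pair $(a,b)$ lies in the same sliding class as $(b,a)$.

**Proposition 3.3.** *Suppose that $G$ is not weakly closed and that $g$ is a $G$-splitting. Then:*

*(a) $p\ne2$;*

*(b) if $g$ is homogeneous in each row of $X$, then $\omega_V$ is not the initial monomial of $g$ for any term order.*

*Proof.* Choose $(a,b)$ in the same sliding class as $(b,a)$, and put $q=g_{\{a,b\}}$. By Lemma 3.1, $q$ is invariant under the swap $\tau$ of the two columns. Slides move along edges, so $a$ and $b$ lie in the same component of $G$. Hence $q$ is compatible with $P_V\cap S_{\{a,b\}}=D_{ab}$.

(a) Suppose $p=2$, and let $h=x_{1a}x_{2a}x_{1b}x_{2b}$. Both $q$ and $h$ are $\tau$-invariant, so $\phi_q(h)$ is a $\tau$-invariant bilinear form. Since $h\equiv(x_{1a}x_{2b})^2\pmod{D_{ab}}$, the difference $\phi_q(h)-x_{1a}x_{2b}$ lies in $D_{ab}$. It is thus an $\mathbb F_2$-linear combination of $2$-minors. In characteristic $2$ these minors are $\tau$-invariant. So $x_{1a}x_{2b}$ is $\tau$-invariant, which is false.

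(b) Suppose $\operatorname{in}_\prec g=\omega_V$, and write $\omega=\omega_{\{a,b\}}$. Every monomial $u$ of $q$ satisfies $u\preceq\omega$ and has degree $2(p-1)$ in each row. The second property gives $u\cdot\tau(u)=\omega^2$. Since $\tau(u)$ is also a monomial of $q$, we get $u=\omega$. Thus $q=\omega$. But then
$$\phi_q\big((x_{1a}x_{2b})^{p-1}\delta_{ab}\big)=x_{1a}x_{2b}\notin D_{ab},$$
which contradicts compatibility. ∎

## 4. Splittings from orderings

Write an ordering of $T\subseteq V$ as a word $w=w_1\cdots w_n$, and let $w|_U$ be the induced ordering of $U\subseteq T$. Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis vectors, and form the sequence
$$\mathbf e_{m-1},\dots,\mathbf e_1,\ X_{w_1},\dots,X_{w_n},\ \mathbf e_m,\dots,\mathbf e_2 .$$
A *window* is the determinant of $m$ consecutive terms of this sequence. Let $f_w$ be the product of all the windows. For the empty word, $f_w=\pm1$.

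For $n\ge1$ the windows are, up to sign, the minors with main diagonals
$$\{x_{i,w_{k+i}}:1\le i\le m,\ 1\le k+i\le n\},\qquad 1-m\le k\le n-1.$$
So $f_w$ is Seccia's polynomial, up to sign. For $m=2$ and $w=12\cdots n$ it is $y_1f_{12}\cdots f_{n-1,n}x_n$ in her notation. For a diagonal term order the windows have pairwise coprime squarefree initial monomials.

The next lemma is due to Seccia [Se, Se2]. We include the short proof.

**Lemma 4.1.** *Over any field, $\mathcal C_{f_w}$ contains $\mathfrak m_{\{v\}}$ for every letter $v$ of $w$, and $D_C$ for every interval $C$ of $w$.*

*Proof.* Each window generates a colon ideal of $(f_w)$. Any $r$ windows therefore generate a member of $\mathcal C_{f_w}$, and it has height $r$ because their initial monomials are coprime.

The prime $\mathfrak m_{\{v\}}$ has height $m$ and contains $m$ windows. The prime $D_{w_jw_{j+1}}$ has height $m-1$ and contains $m-1$ windows. Each is thus a minimal prime of a member of $\mathcal C_{f_w}$, and so belongs to $\mathcal C_{f_w}$. Finally, by (1) applied to a path, $D_C$ is a minimal prime of the sum of the $D_{w_jw_{j+1}}$ with $w_j,w_{j+1}\in C$. ∎

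### Proof of Theorem A

(1)⇒(2) is Seccia's result, and we recall the argument. If $w$ is a weakly closed ordering, then a vertex lying between the ends of an edge is adjacent to one of them. Hence the components of each $G[T]$ are intervals of $w|_T$. Replacing each component by the smallest interval of $w$ containing it does not change the ideal $\mathfrak m_{V\setminus T}+P_T$. Now apply Lemma 4.1 and (1).

(2)⇒(3) is immediate.

(3)⇒(1). First let $\operatorname{char}K=p>0$. Then $f^{p-1}$ is compatible with $J_G$. Multiply it by a term so that its initial term becomes $\omega_V$. Apply to all coefficients an $\mathbb F_p$-linear map $K\to\mathbb F_p$ that fixes $1$. This preserves compatibility, because the resulting map $K[X]\to S_V$ is $S_V$-linear and $J_G$ is defined over $\mathbb F_p$.

Now take the component with the same row and column degrees as $\omega_V$. Since $J_G$ is homogeneous in each row and each column, this component is a $G$-splitting. It is homogeneous in each row and has initial monomial $\omega_V$. By Proposition 3.3(b), $G$ is weakly closed.

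Now let $\operatorname{char}K=0$. The ideal $J_G$ arises from $(f)$ by finitely many operations. Choose a finitely generated $\mathbb Z$-subalgebra $A\subseteq K$ that contains the coefficients of $f$, the inverse of its leading coefficient, and the coefficients of generators of the ideals used in colons. Perform the same operations in $A[X]$.

Each intersection or colon is the kernel of a map of finite $A[X]$-modules, of the form
$$A[X]\to A[X]/I\oplus A[X]/I'\qquad\text{or}\qquad A[X]\to (A[X]/I)^r.$$
Kernels commute with the flat extension $A\to K$. So the final ideal equals the ideal of $G$ in $A[X]$ once we invert a nonzero element of $A$. By generic freeness, after inverting one more element, the targets and cokernels of all these maps are free over $A$. The operations then commute with every base change.

Reducing modulo a maximal ideal of $A$ gives condition (3) for $G$ over a finite field, and the first case applies. ∎

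### Proof of Theorem B(a)

If $G$ is weakly closed, then by Theorem A some $f_w^{p-1}$ is compatible with $J_G$. Its initial monomial is $\omega_V$, so $K[X]/J_G$ is F-pure. This holds for every $p$. For $p=2$ the converse follows from Lemma 2.1(a) and Proposition 3.3(a). ∎

### Linear combinations of orderings

Put $F_w=f_w^{p-1}$. Each column occurs in exactly $m$ windows, so $F_w\in W_T$ when $w$ is an ordering of $T$. Signs do not matter, since $(\pm1)^{p-1}=1$ in $\mathbb F_p$.

**Lemma 4.2.** *For $U\subseteq T$ we have $(F_w)_U=F_{w|_U}$.*

*Proof.* We use the following identity of Glynn [Gl]. If $\ell_1,\dots,\ell_m$ are linear forms in $z_1,\dots,z_m$ with coefficient matrix $L$, then the coefficient of $(z_1\cdots z_m)^{p-1}$ in $(\ell_1\cdots\ell_m)^{p-1}$ is $(\det L)^{p-1}$.

To see this, work over an algebraically closed field $k$. For invertible $L$, the coefficient is the scalar by which $L$ acts on the one-dimensional top degree of $k[z]/(z_1^p,\dots,z_m^p)$. It is therefore a conjugation-invariant polynomial in $L$. It agrees with $(\det L)^{p-1}$ on diagonal matrices, hence everywhere by density.

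It suffices to prove the lemma for $U=T\setminus\{v\}$. In the sequence defining $f_w$, let $a_1,\dots,a_{m-1}$ be the vectors just before $X_v$, and let $b_1,\dots,b_{m-1}$ be those just after it. The windows containing $X_v$ are the $\ell_j(X_v)$, where
$$\ell_j(z)=\det(a_j,\dots,a_{m-1},z,b_1,\dots,b_{j-1}),\qquad 1\le j\le m.$$
Deleting $v$ leaves the other windows unchanged and replaces these by
$$\Delta_j=\det(a_j,\dots,a_{m-1},b_1,\dots,b_j),\qquad 1\le j\le m-1.$$
So it is enough to show that $\det L=\pm\Delta_1\cdots\Delta_{m-1}$.

We may take all the $a_j$ and $b_j$ generic, and add one more generic vector $b_m$. We have $\ell_j(b_k)=0$ for $k<j$, so the matrix $(\ell_j(b_k))$ is triangular. Its diagonal entries are $\pm\Delta_1,\dots,\pm\Delta_{m-1}$ and $\pm\det(b_1,\dots,b_m)$. Its determinant also equals $\det L\cdot\det(b_1,\dots,b_m)$. Cancelling the common factor proves the claim. ∎

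Let $\mathcal L(T)$ be the $\mathbb F_p$-vector space whose basis is the set of orderings of $T$. Thus $\mathcal L(\emptyset)=\mathbb F_p$. Extend restriction linearly, and extend concatenation of words on disjoint sets bilinearly.

Call $\mu\in\mathcal L(V)$ *admissible* for $G$ if both of the following hold:

* $\mu|_\emptyset=1$;
* for every $T\subseteq V$, the components of $G[T]$ are intervals in every ordering that has a nonzero coefficient in $\mu|_T$.

A weakly closed ordering is admissible. In general, unwanted orderings are allowed to cancel under restriction.

**Proposition 4.3.** *If $\mu=\sum_w c_w\,w$ is admissible, then $g=\sum_w c_wF_w$ is a $G$-splitting.*

*Proof.* Write $\mu|_T=\sum_u c'_u\,u$. By Lemma 4.2, $g_T=\sum_u c'_uF_u$. In particular $g_\emptyset=1$. If $c'_u\neq0$, then $F_u$ is compatible with $P_T$ by Lemma 4.1. Hence so is $g_T$, and Lemma 2.1(b) applies. ∎

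## 5. Graphs with no sliding asteroidal triple

From now on, "nonadjacent" means distinct and not adjacent.

A *module* of $G$ is a set $M\subseteq V$ such that every vertex outside $M$ is adjacent to all of $M$ or to none of it. Call $G$ *prime* if it has no module with $2\le|M|<|V|$.

To *substitute* a graph $G''$ for a vertex $v$ of $G'$, replace $v$ by a copy of $G''$ and join all its vertices to the neighbours of $v$. A graph that is not prime arises by substitution from two of its proper induced subgraphs.

**Definition.** A *twisted order* on $G$ assigns a sign $\varepsilon(a,b)\in\{\pm1\}$ to each ordered pair of nonadjacent vertices, subject to two conditions.

* **(T1)** If $a$ and $c$ are adjacent and both are nonadjacent to $b$, then $\varepsilon(b,a)=\varepsilon(b,c)$.
* **(T2)** In every independent set of size three, exactly one vertex $b$ satisfies $\varepsilon(b,a)\neq\varepsilon(b,c)$, where $a$ and $c$ are the other two vertices.

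The incomparability graph of a poset has a twisted order: take $\varepsilon(a,b)=1$ exactly when $a<b$. In general we do not require $\varepsilon(a,b)=-\varepsilon(b,a)$.

**Proposition 5.1.** *A prime graph with no sliding asteroidal triple has a twisted order.*

We prove this using two lemmas. A *shadow* of a sliding class of $r$-tuples is a set of the form
$$\{k: z\text{ is adjacent to }a_k\}\subseteq\{1,\dots,r\},$$
where $z\in V$ and $(a_1,\dots,a_r)$ belongs to the class. The first lemma rests on Gallai's observation that an implication class spans a module [Ga].

**Lemma 5.2.** *Let $G$ be prime, let $r\ge3$, and let $i\ne j$ be two positions. Every sliding class of $r$-tuples has a shadow of size at least $2$ that contains exactly one of $i$ and $j$.*

*Proof.* We may take $\{i,j\}=\{1,2\}$. Suppose the class of $(a_1,\dots,a_r)$ has no such shadow. Then, for any tuple in the class, a vertex adjacent to exactly one of the first two entries is nonadjacent to the entries in positions $3,\dots,r$. So every slide of the pair formed by the first two entries is a slide of the whole tuple. By induction, $(b_1,b_2,a_3,\dots,a_r)$ is in the class whenever $(b_1,b_2)$ is in the class of $(a_1,a_2)$.

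Let $M$ be the set of vertices occurring in such pairs $(b_1,b_2)$. Then $a_1,a_2\in M$ and $a_3\notin M$. A vertex $z\notin M$ is adjacent to both or neither of $b_1,b_2$, since otherwise one of them could slide to $z$. Two pairs related by a slide share a vertex, so $z$ is adjacent to all of $M$ or to none of it. Thus $M$ is a module, contradicting primality. ∎

Assume now that $G$ is prime and has no sliding asteroidal triple. Every class of triples has a position that is exposed in none of its members. This position is unique. Indeed, a shadow of size two exposes the remaining position, so by Lemma 5.2 one of any two positions is exposed in some member.

Call the entry in the never-exposed position the *middle* of the triple. It does not depend on how the three vertices are listed, and it has two properties.

* **(M1)** Slides preserve the position of the middle.
* **(M2)** If some vertex is adjacent to $a$ and $c$ but not to $b$, then $b$ is not the middle of $\{a,b,c\}$.

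**Lemma 5.3.** *Each vertex of an independent set of size four is the middle of an even number of its three-element subsets.*

*Proof.* Consider the sliding class of $(a_1,a_2,a_3,a_4)$. Let $[ijk]$ be the class of $(a_i,a_j,a_k)$, and let $\operatorname{mid}(ijk)\in\{i,j,k\}$ be the index of its middle. Neither changes when the quadruple slides. We have two rules.

* If a shadow contains $i$ and $j$ but not $k$, then $\operatorname{mid}(ijk)\ne k$. This is (M2).
* If $\{i,j\}$ is a shadow and $k,l$ are the other two indices, then $[ikl]=[jkl]$. To see this, slide the $i$th entry to the vertex $z$ giving the shadow, and then to the $j$th entry.

Suppose that no shadow has size two. By Lemma 5.2, for at least one of any two indices $i$, the set $\{1,2,3,4\}\setminus\{i\}$ is a shadow. So there are at least three such indices. By the first rule, three of them would form a triple with no middle, which is impossible.

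We may therefore assume that $\{1,2\}$ is a shadow. Then $[134]=[234]$, $\operatorname{mid}(123)\ne3$ and $\operatorname{mid}(124)\ne4$.

Apply Lemma 5.2 to positions $1$ and $2$. After exchanging $1$ with $2$ and $3$ with $4$ if necessary, either $\{2,3,4\}$ or $\{2,3\}$ is a shadow. In both cases $\operatorname{mid}(123)=2$. We now list the middles of $123$, $124$, $134$, $234$, in this order.

* Suppose $\{2,3,4\}$ is a shadow. Then $1$ is never a middle. Since $[134]=[234]$, the list is $2,2,3,3$ or $2,2,4,4$.
* Suppose $\{2,3\}$ is a shadow. Then $[124]=[134]=[234]$, and the middle of this class is in the first or second position. The list is $2,1,1,2$ or $2,2,3,3$.

In every list, each index occurs an even number of times. ∎

*Proof of Proposition 5.1.* Fix a vertex $b$. For vertices $a,c$ nonadjacent to $b$, put $s_b(a,c)=-1$ if $\{a,b,c\}$ is an independent set of size three with middle $b$. Otherwise put $s_b(a,c)=1$. We claim that
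$$s_b(a,c)\,s_b(c,d)\,s_b(d,a)=1$$
for all $a,c,d$ nonadjacent to $b$. This is clear if two of them coincide. Otherwise we consider the edges of $G[\{a,c,d\}]$.

* If there are no edges, the claim is Lemma 5.3.
* If the only edge is $ac$, then $s_b(a,c)=1$, and $s_b(a,d)=s_b(c,d)$ by (M1).
* If there are at least two edges, all three factors equal $1$, by the definition of $s_b$ and (M2).

If $b$ has a nonadjacent vertex, choose one, say $d_b$, and set $\varepsilon(b,a)=s_b(d_b,a)$. By the claim, $\varepsilon(b,a)\varepsilon(b,c)=s_b(a,c)$. This gives (T1) and (T2). ∎

## 6. Constructing admissible elements

**Lemma 6.1.** *If $G'$ and $G''$ have admissible elements, then so does the graph $G$ obtained by substituting $G''$ for a vertex $v$ of $G'$.*

*Proof.* Let $M=V(G'')$. For orderings $w'$ and $w''$, let $w'\circ w''$ be the word obtained by replacing the letter $v$ of $w'$ by the word $w''$. Extend this operation bilinearly. Given admissible $\mu'$ and $\mu''$, put $\mu=\mu'\circ\mu''$.

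If $T\cap M=\emptyset$, then $\mu|_T=\mu'|_T$. Otherwise put $T'=(T\setminus M)\cup\{v\}$, so that $\mu|_T=\mu'|_{T'}\circ\mu''|_{T\cap M}$.

If $v$ has a neighbour in $T'$, the components of $G[T]$ are those of $G'[T']$, with $v$ replaced by $T\cap M$. If not, they are the components of $G'[T\setminus M]$ together with those of $G''[T\cap M]$. In both cases they are intervals in every ordering occurring in $\mu|_T$. ∎

The next lemma is a form of the top-degree case of Farmer's theorem on injective words [Fa].

**Lemma 6.2.** *Let $T\ne\emptyset$. Suppose elements $\nu_U\in\mathcal L(U)$ are given for all $U\subsetneq T$, with $\nu_U|_{U'}=\nu_{U'}$ whenever $U'\subseteq U$. Then some $\nu\in\mathcal L(T)$ satisfies $\nu|_U=\nu_U$ for all $U\subsetneq T$.*

*Proof.* Write $T=\{v_1,\dots,v_n\}$. Let $d_k$ delete the letter $v_k$, and let $s_k$ prepend it. Then $d_ks_k=\mathrm{id}$, and $d_js_k=s_kd_j$ for $j\ne k$. Define
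$$\nu^0=0,\qquad \nu^k=\nu^{k-1}+s_k\big(\nu_{T\setminus\{v_k\}}-d_k\nu^{k-1}\big).$$
We show by induction on $k$ that $d_j\nu^k=\nu_{T\setminus\{v_j\}}$ for all $j\le k$. This is clear for $j=k$. For $j<k$, applying $d_j$ to the bracket gives $\nu_{T\setminus\{v_j,v_k\}}-d_k\nu_{T\setminus\{v_j\}}=0$, so $d_j\nu^k=d_j\nu^{k-1}$. Take $\nu=\nu^n$. ∎

**Proposition 6.3.** *If $p$ is odd and $G$ has a twisted order $\varepsilon$, then $G$ has an admissible element.*

*Proof.* For nonadjacent $a,b$ put $\sigma(a,b)=-\varepsilon(a,b)\varepsilon(b,a)$. This attaches a sign to each edge of $\overline G$. A *sheet* on $T\subseteq V$ is a map $t:T\to\{\pm1\}$ such that
$$t(a)t(b)=\sigma(a,b)\quad\text{for all nonadjacent }a,b\in T.$$
Negatives and restrictions of sheets are sheets. We use the same letter for a sheet and for its restrictions. A given set $T$ may have no sheet.

**Step 1: a sheet orders the components of $G[T]$.** For nonadjacent $a,b\in T$, write $a<_tb$ if $t(a)\varepsilon(a,b)=1$. By the definition of a sheet, exactly one of $a<_tb$ and $b<_ta$ holds.

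Suppose $a<_tb<_tc$. Then $\varepsilon(b,a)\ne\varepsilon(b,c)$, so $a$ and $c$ are nonadjacent by (T1). By (T2), $\varepsilon(a,c)=\varepsilon(a,b)$, and hence $a<_tc$. Thus $<_t$ is a partial order whose incomparability graph is $G[T]$.

By (T1), the comparison of two vertices in different components of $G[T]$ depends only on those components. So $<_t$ orders the components linearly.

**Step 2: if $G[T]$ is disconnected, then $T$ has exactly two sheets, $t$ and $-t$.** To compute the product of $\sigma$ around a cycle of $\overline G$, group the factors $\varepsilon$ by their first argument. Conditions (T2) and (T1) give
$$\prod\sigma=\begin{cases}1&\text{around a triangle of }\overline G,\\ (-1)^\ell&\text{around an induced cycle of }\overline G\text{ of length }\ell\ge4.\end{cases}\tag{4}$$
In particular the product is $1$ around every $4$-cycle of $\overline G$, with or without a chord.

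Write $T=A\sqcup B$, where $A$ and $B$ are nonempty and $G$ has no edge between them. Fix $a_0\in A$ and $b_0\in B$, and put
$$t(a)=\sigma(a,b_0)\,\sigma(a_0,b_0)\quad(a\in A),\qquad t(b)=\sigma(a_0,b)\quad(b\in B).$$
For $a\in A$ and $b\in B$, the sheet condition is immediate if $a=a_0$ or $b=b_0$. Otherwise it follows from the $4$-cycle $a,b,a_0,b_0$. For nonadjacent $a,a'\in A$ it follows from the triangle $a,a',b_0$, and pairs in $B$ are handled in the same way. So $t$ is a sheet. Since $\overline G[T]$ is connected, the only sheets are $\pm t$.

**Step 3: the construction.** By induction on $|T|$ we construct an element $\mu_T\in\mathcal L(T)$ for every $T\subseteq V$, and an element $\mu_{T,t}\in\mathcal L(T)$ for every sheet $t$ on $T$. They will satisfy:

* **(i)** $\mu_T|_U=\mu_U$ and $\mu_{T,t}|_U=\mu_{U,t}$ for all $U\subseteq T$;
* **(ii)** $\mu_{T,t}+\mu_{T,-t}=2\mu_T$;
* **(iii)** $\mu_{T,t}$ is the concatenation $\mu_{C_1,t}\cdots\mu_{C_r,t}$, where $C_1<_t\dots<_tC_r$ are the components of $G[T]$.

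For $T=\emptyset$, take the empty word for both elements.

Suppose $G[T]$ is nonempty and connected. Then (iii) imposes no condition. Use Lemma 6.2 to choose $\mu_T$ with restrictions $\mu_U$. From each pair $\{t,-t\}$ of sheets select one member $t$, and use Lemma 6.2 to choose $\mu_{T,t}$ with restrictions $\mu_{U,t}$. Put $\mu_{T,-t}=2\mu_T-\mu_{T,t}$. Its restriction to $U\subsetneq T$ is $2\mu_U-\mu_{U,t}=\mu_{U,-t}$. So (i) and (ii) hold.

Suppose $G[T]$ is disconnected. By Step 2 its sheets are $t$ and $-t$. Define $\mu_{T,t}$ and $\mu_{T,-t}$ by (iii), and put
$$\mu_T=\tfrac12(\mu_{T,t}+\mu_{T,-t}).$$
This is the only place where we use that $p$ is odd. It remains to check (i). For $U\subsetneq T$ we have
$$\mu_{T,t}|_U=\mu_{C_1\cap U,\,t}\cdots\mu_{C_r\cap U,\,t}=\mu_{U,t}.$$
For the last equality, expand both sides by (iii). Each becomes the concatenation of the $\mu_{C,t}$ over the components $C$ of $G[U]$, taken in the order $<_t$. The same holds for $-t$. Hence $\mu_T|_U=\mu_U$, by (ii) for $U$. This completes the induction.

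Finally, $\mu_V$ is admissible. We have $\mu_V|_\emptyset=1$. If $G[T]$ is connected there is nothing to check. If it is disconnected, then $\mu_V|_T=\mu_T$ is by construction a combination of orderings in which the components are intervals. ∎

The following theorem contains Theorem B(b).

**Theorem 6.4.** *Let $K$ have odd characteristic $p$, and let $m\ge2$. The following are equivalent.*

1. *$K[X]/J_G$ is F-pure.*
2. *$G$ has no sliding asteroidal triple.*
3. *$G$ is obtained by repeated substitution from graphs that have twisted orders.*
4. *Some $\mathbb F_p$-linear combination of the polynomials $f_w^{p-1}$, for orderings $w$ of $V$, is a $G$-splitting.*

*Proof.* (1)⇒(2) follows from Lemma 2.1(a) and Proposition 3.2.

(2)⇒(3). Slides and exposing paths in an induced subgraph remain valid in $G$. So condition (2) passes to induced subgraphs. Now induct on $|V|$, using Proposition 5.1 when $G$ is prime.

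(3)⇒(4) follows from Proposition 6.3, Lemma 6.1 and Proposition 4.3.

(4)⇒(1) follows from Lemma 2.1(a). ∎

## 7. Consequences

**Corollary 7.1.** *F-purity of $K[X]/J_G$ does not depend on $m\geq 2$, and it is the same for all odd characteristics. It can be decided in time polynomial in $|V|$.*

*Proof.* Apply Theorem B. Sliding classes of pairs and of triples are the components of explicit graphs with at most $|V|^3$ vertices, and exposure is a connectivity test. ∎

An *odd antihole* is the complement of a cycle of odd length at least $5$. It is not weakly closed, because such a cycle has no transitive orientation.

**Corollary 7.2.** *If $G$ has no independent set of size three, then $K[X]/J_G$ is F-pure in every odd characteristic. In particular, the ideal of an odd antihole defines an F-pure ring in characteristic $p$ exactly when $p$ is odd, and it is not a Knutson ideal over any field.*

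This is immediate from Theorems A and B. Odd antiholes account for the entire difference between F-purity and the Knutson property:

**Corollary 7.3.** *Let $\operatorname{char}K=p>0$. Then $J_G$ is a Knutson ideal if and only if $K[X]/J_G$ is F-pure and $G$ has no induced odd antihole. In particular, a perfect graph gives an F-pure ring if and only if it is weakly closed.*

*Proof.* If $J_G$ is a Knutson ideal, then $G$ is weakly closed by Theorem A, and both conditions follow.

For the converse we show that $G$ is weakly closed. By Theorem B(a) we may assume that $p$ is odd, so that $G$ has no sliding asteroidal triple. Weakly closed graphs are closed under substitution, as one sees by substituting posets. By induction we may therefore assume that $G$ is prime. It then has a twisted order, by Proposition 5.1.

Since $G$ has no induced odd antihole, (4) shows that the product of $\sigma$ around every induced cycle of $\overline G$ is $1$. Splitting along chords, the same holds for every cycle. Propagating signs along a spanning forest of $\overline G$ therefore gives a sheet on $V$. By Step 1 of the proof of Proposition 6.3, $G$ is an incomparability graph.

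The last statement holds because perfect graphs have no induced odd antihole. ∎

This extends the classification in [LM] from chordal graphs to all perfect graphs. The last example shows that ordinary asteroidal triples would not suffice in Theorem B(b).

**Example 7.4.** Let $k\ge4$ be even. Let $\overline G$ consist of a path $u_0u_1\cdots u_{k+1}$ and one more vertex $b$, joined to $u_1,\dots,u_k$. The independent sets of size three in $G$ are the sets $\{b,u_i,u_{i+1}\}$ with $1\le i<k$.

Each of these contains some $u_j$ with $2\le j\le k-1$. The vertices nonadjacent to $u_j$ in $G$ are $u_{j-1}$, $u_{j+1}$ and $b$, and $b$ is isolated among them. So $u_j$ is not exposed, and $G$ has no asteroidal triple.

On the other hand, there are slides
$$(b,u_1,u_2)\to(b,u_3,u_2)\to(b,u_3,u_4)\to\cdots\to(b,u_{k-1},u_k).$$
The first position is exposed because $G[\{u_1,\dots,u_k\}]$ is connected. The second is exposed in the first triple, by the path $b,u_0,u_2$. The third is exposed in the last triple, by the path $b,u_{k+1},u_{k-1}$. Hence $K[X]/J_G$ is not F-pure in any positive characteristic.
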